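# Rational boundary data characterize quadrature domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bell proved that on a double quadrature domain the rational boundary functions are exactly the Szegő span plus the Garabedian span, and that the Szegő projection and the Dirichlet-to-Neumann map preserve them. We prove that each of these properties characterizes double quadrature domains among all smooth finitely connected domains. For algebraic boundaries we classify the domains on which merely polynomial data have rational images. Two further families appear, built from ellipses and annuli. The same method shows that ellipses are the only domains on which all polynomial Dirichlet data have rational solutions. This strengthens the recently proved planar Khavinson–Shapiro conjecture.

## 1. Results

A *smooth domain* is a bounded domain $\Omega\subset\mathbb C$ bounded by finitely many disjoint $C^\infty$ Jordan curves. On $b\Omega$ we write $w=\bar z$, and $T$ denotes the unit tangent.

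Let $\mathcal P$ be the space of polynomials $p(z,w)$ restricted to $b\Omega$. Let $\mathcal R$ be the space of $f\in C^\infty(b\Omega)$ such that $qf=p$ for some $p,q\in\mathcal P$, where $q$ vanishes on no arc. We consider three operators:

- the Szegő projection $P$;
- the Dirichlet-to-Neumann map $Nf=\partial u/\partial n$, where $u$ is the harmonic extension of $f$;
- the gradient map $Gf=(\partial u/\partial z)|_{b\Omega}$.

As in [B1], $S_a$ and $L_a$ are the Szegő and Garabedian kernels. The spaces $\mathcal S$ and $\mathcal L$ are spanned by these kernels and their derivatives in $\bar a$ and $a$ respectively, for $a\in\Omega$.

A smooth domain is an *area quadrature domain* if and only if $\bar z|_{b\Omega}$ extends meromorphically to $\Omega$, continuously up to the boundary. It is a *double quadrature domain* if and only if both $\bar z$ and $T$ extend in this way [AS, G1, G2, BGS].

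### Previously known results

Bell [B1, Theorems 1.1, 1.3, 1.5 and §4] proved the following.

- On an area quadrature domain, $S_a\mathcal R=\mathcal S+\mathcal L$, $\;T^2\in\mathcal R$, and $N\mathcal R\subset T\mathcal R$.
- On a double quadrature domain, $\mathcal R=\mathcal S+\mathcal L$, $\;P\mathcal R\subset\mathcal R$, and $N\mathcal R\subset\mathcal R$.

The statement about $P$ is also in [B2], and refinements are in [B3]. These results assume a quadrature identity. I know of no earlier converse for $P$ or $N$.

Two rigidity theorems are closely related. Bell, Ebenfelt, Khavinson and Shapiro [BEKS] showed that only on discs do all *rational* Dirichlet data have *rational* solutions. They also characterized simply connected quadrature domains by algebraicity of the solutions of a specified type. Shao and Zhan [SZ] proved in 2026 that, among bounded domains bounded by finitely many disjoint Jordan curves, only on ellipses do all *polynomial* data have *polynomial* solutions.

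### New results

**Theorem 1.** *Let $\Omega$ be any smooth domain.*

*(a) The following are equivalent: $\Omega$ is a double quadrature domain; $\mathcal R=\mathcal S+\mathcal L$; $P\mathcal R\subset\mathcal R$; $N\mathcal R\subset\mathcal R$.*

*(b) The following are equivalent: $\Omega$ is an area quadrature domain; $S_a\mathcal R=\mathcal S+\mathcal L$ for some $a\in\Omega$; $G\mathcal R\subset\mathcal R$.*

The boundary is not assumed to be algebraic or even analytic. The substance of the theorem lies in the three operator conditions.

Say that $\Omega$ has *elliptic type* if $\Omega=\psi(U)$, where $U$ is the interior of a noncircular ellipse and $\psi$ is a polynomial univalent near $\overline U$. Say that it has *annular type* if $\Omega=\psi(U)$, where $U=\{1<|t|<\rho\}$ and $\psi$ is a Laurent polynomial univalent near $\overline U$.

**Theorem 2.** *Let $\Omega$ be a smooth domain such that some arc of $b\Omega$ lies on a real algebraic curve.*

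*(a) $G\mathcal P\subset\mathcal R$ if and only if $\Omega$ is an area quadrature domain or has elliptic or annular type.*

*(b) Each of the conditions $P\mathcal P\subset\mathcal R$ and $N\mathcal P\subset\mathcal R$ holds if and only if $\Omega$ is a double quadrature domain or has annular type with $\psi'$ the square of a Laurent polynomial.*

Thus, for such boundaries, polynomial data already detect double quadrature domains in every connectivity except two. I do not know whether the algebraic arc can be omitted from Theorem 2. Theorems 1 and 3 have no such hypothesis.

**Theorem 3.** *Let $\Omega$ be a bounded domain bounded by finitely many disjoint Jordan curves, with no smoothness assumed. If the Dirichlet solution for every polynomial datum is a rational function of $(x,y)$, then $\Omega$ is the interior of an ellipse, possibly a circle.*

This has the conclusion of [SZ] under a weaker hypothesis.

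The main tool is Proposition 5. The idea of following poles along chains of points of the complexified boundary is familiar from [HS, BEKS]. Lemma 4 is a version of the principle that finite orbits give invariants; compare [BKP, BH].

## 2. Separation of variables on a correspondence

**Lemma 4.** *Let $k\subset\mathbb K$ be algebraically closed fields of characteristic zero. Let $K$ be a finite product of fields that is finite-dimensional over each of two subfields $F,F'\supset k$. Form the bipartite graph whose edges are the $k$-homomorphisms $K\to\mathbb K$, each joining its restriction to $F$ with its restriction to $F'$. If this graph has a finite component, then $K$ is algebraic over $F\cap F'$.*

*Proof.* Let $O$ be a finite component. The images of all its vertices have the same algebraic closure $\mathbb L$ in $\mathbb K$. A $k$-automorphism of $\mathbb L$ that carries one vertex of $O$ into $O$ preserves $O$.

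Let $g\in F$, and let $\theta$ be a coefficient of $\prod_y(Z-y(g))$, where $y$ runs over the $F$-vertices of $O$. Every automorphism just described fixes $\theta$. By Galois theory, for each vertex $y$ of $O$, of either type, we have $\theta=y(\theta_y)$ for a unique $\theta_y$.

Two vertices of the same type differ by an automorphism of $\mathbb L$, so $\theta_y$ depends only on the type. We obtain $\theta_1\in F$ and $\theta_2\in F'$ whose difference is killed by every edge of $O$. Each factor of $K$ supplies such an edge, so $\theta_1=\theta_2$. Hence $g$ satisfies a monic equation over $F\cap F'$. ∎

Now let $X,Y,Y'$ be compact Riemann surfaces, where only $X$ may be disconnected. Let $\pi:X\to Y$ and $\pi':X\to Y'$ be branched coverings of the same degree $d$. Regard the function fields $F,F'$ of $Y,Y'$ as subfields of the ring $K$ of meromorphic functions on $X$.

Let $\Gamma$ be the graph with vertex set $Y\sqcup Y'$ in which each $x\in X$ is an edge from $\pi x$ to $\pi'x$. Write $r_x,r'_x$ for the multiplicities of $\pi,\pi'$ at $x$, and $m_x=-\operatorname{ord}_x$ for the pole order.

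**Proposition 5.** *Let $d\ge2$, $\tau\in K^\times$, $v\in Y$ and $E=\pi^{-1}(v)$. Let $\Delta$ be an effective divisor on $X$. Suppose that for every $e\in E$ and every integer $M\ge M_0$ we are given $\xi_{e,M}=(a,b)\in F\times F'$ with*
$$m_e(a+\tau b)=M,\qquad m_x(a+\tau b)\le\Delta(x)\quad(x\ne e).$$

*(i) The component $\Gamma_0$ of $v$ is finite, and at each of its vertices the pole orders of the $\xi_{e,M}$ are unbounded.*

*(ii) If $F\cap F'=\mathbb C$, then $d=2$.*

Here the pole order $m_u(\xi)$ of $\xi=(a,b)$ is that of $a$ if $u\in Y$, and that of $b$ if $u\in Y'$.

*Proof.* Assume $M_0>\max\Delta$. Let $W$ be the span of the $\xi_{e,M}$, and put $f_\xi=a+\tau b$ and $c_x=m_x(\tau)$. We repeatedly use the following cancellation rule.

> **(C)** If one of the numbers $r_xm_{\pi x}(\xi)$ and $r'_xm_{\pi'x}(\xi)+c_x$ exceeds $m_x(f_\xi)$, then the two are equal.

For $\xi\in W$ and $x\notin E$ we have $m_x(f_\xi)\le\Delta(x)$.

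Call a vertex $u$ *active* if $m_u$ is unbounded above on $W$. Delete $v$ and $E$ from $\Gamma_0$, and call the resulting components *blocks*. For a block $B$, let $E_B\neq\emptyset$ be the set of edges of $E$ ending in $B$. By (C), either all vertices of a block are active or none are.

**Step 1: active blocks.** Let $B$ be active. Only finitely many edges have $c_x\ne0$ or $\Delta(x)\ne0$. Choose a nonempty finite connected subgraph of $B$ containing all such edges of $B$. By (C), some $\xi\in W$ has a pole at every vertex of this subgraph. Poles propagate across all other edges of $B$, so $\xi$ has a pole at every vertex of $B$. Hence $B$ is finite.

If $\xi\in W$ has a sufficiently large pole somewhere in $B$, then (C) gives
$$r_xm_{\pi x}(\xi)=r'_xm_{\pi'x}(\xi)+c_x\qquad\text{for all edges }x\text{ of }B.$$
Subtracting two different solutions gives a nonzero solution of $r_xn_{\pi x}=r'_xn_{\pi'x}$. Since $B$ is connected, the integer solutions of this homogeneous system are the multiples of one vector $(n_u)$ of positive integers. Thus, whenever $\xi$ has a large pole in $B$, there is an integer $k=k_B(\xi)$ with
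$$m_u(\xi)=n_uk+\text{const}_u\quad(u\in B),\qquad m_e(\tau b)=s_ek+\text{const}_e\quad(e\in E_B),\tag{1}$$
where $s_e=r'_en_{\pi'e}$.

The multiplicities at any vertex of $\Gamma$ add up to $d$. Summing the homogeneous equations over the edges of $B$ therefore gives
$$\sum_{e\in E_B}s_e=d\sum_{u\in B\cap Y'}n_u-d\sum_{u\in B\cap Y}n_u .$$
The left side is positive, so
$$\sum_{e\in E_B}s_e\ge d.\tag{2}$$

**Step 2: every vertex of $\Gamma_0$ is active.** Fix $e\in E_B$, and suppose that $m_v(\xi_{e,M})$ is bounded above. Then $m_e(\tau b)=M$ for all large $M$. So $B$ is active, and $s_e=1$ by (1). Moreover $E_B=\{e\}$, since at any other edge of $E_B$ the large pole of $\tau b$ could not cancel. This contradicts (2).

Hence $m_v(\xi_{e,M})$ is unbounded for each $e$. If $|E|\ge2$, then (C), applied at the edges other than $e$, shows that every block is active. If $E=\{e\}$, then $r_e=d$, and $m_e(\tau b)\ge M$ whenever $d\nmid M$. So the single block is again active. There are finitely many blocks, and (i) follows.

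**Step 3: the ratio $s_e/r_e$ is constant on $E_B$.** Suppose that $e_1,e_2\in E_B$ satisfy $s_1/r_1>s_2/r_2$.

For $\xi_{e_1,M}$ with $M\to\infty$, rule (C) at $e_2$ and (1) give $k\to\infty$ and $r_2m_v=s_2k+O(1)$. So $\tau b$ dominates $a$ at $e_1$, and $M=s_1k+\text{const}$. This holds for all large $M$, so $s_1=1$.

For $\xi_{e_2,M}$ we similarly have $r_1m_v=s_1k+O(1)$. So $a$ dominates $\tau b$ at $e_2$, and $M=r_2m_v$. Hence $r_2=1$. But then $1/r_1>s_2$, which is impossible.

Call the common ratio $\lambda_B$. By (2), $1/\lambda_B\le d^{-1}\sum_{e\in E_B}r_e$, so
$$\sum_B1/\lambda_B\le1.\tag{3}$$
Put $\delta_v=1$, and $\delta_u=n_u/\lambda_B$ for $u\in B$. Then $r_x\delta_{\pi x}=r'_x\delta_{\pi'x}=:\delta_x$ for every edge $x$ of $\Gamma_0$. Define
$$\|\xi\|=\max_{u\in\Gamma_0}\frac{m_u(\xi)}{\delta_u},\qquad \|f\|=\max\Big(0,\ \max_{x\in\Gamma_0}\frac{m_x(f)}{\delta_x}\Big).$$

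**Step 4: if $F\cap F'=\mathbb C$, then $\|\xi\|\le\|f_\xi\|+O(1)$ on $W$.** Otherwise there are $\xi_j=(a_j,b_j)\in W$ with $\|\xi_j\|-\|f_{\xi_j}\|\to\infty$. By (C) and connectedness, $m_u(\xi_j)/\delta_u=\|\xi_j\|+O(1)$ at every vertex of $\Gamma_0$. Hence $1+a_j/(\tau b_j)$ vanishes at every edge of $\Gamma_0$ to an order tending to infinity.

Pass to a subsequence along which each $m_u(\xi_j)$ increases strictly. Put $\phi_j=a_j/a_{j+1}$ and $\phi'_j=b_j/b_{j+1}$. These functions vanish at the vertices of $\Gamma_0$ in $Y$ and $Y'$ respectively, and
$$\operatorname{ord}_x(\phi_j/\phi_j'-1)\ge\mu_j\delta_x\quad(x\in\Gamma_0),\qquad 0<\mu_j\to\infty.\tag{4}$$

Let $\mathbb K$ be the field of formal Puiseux series, with valuation $\nu$. A $\mathbb C$-embedding of a one-variable function field in $\mathbb K$ has a centre on the corresponding surface, and is given by substitution in Laurent expansions there. Let $O$ be the component, in the graph of Lemma 4, of a Laurent expansion $F\to\mathbb C((t))$ at $v$.

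Taking centres maps $O$ to $\Gamma_0$. By induction along paths, a vertex or edge of $O$ with centre $u$ pulls $\nu$ back to $\operatorname{ord}_u/\delta_u$. The set $\{g:\nu(g-1)\ge\mu_j\}$ is a multiplicative group. So (4) gives
$$\nu\big(y(\phi_j)/\tilde y(\phi_j)-1\big)\ge\mu_j\tag{5}$$
for all $F$-vertices $y,\tilde y$ of $O$ and all $j$.

Let $y,\tilde y$ have the same centre $u$, and let $\zeta\in F$ be a local parameter at $u$. By (5) with $j=1$, the leading coefficient of $y(\zeta)/\tilde y(\zeta)$ is an $n$-th root of unity, where $n=\operatorname{ord}_u\phi_1>0$. Suppose it is $1$, so that $y(\zeta)=\tilde y(\zeta)(1+\epsilon)$ with $\nu(\epsilon)>0$. Since $\phi_j$ is a positive power of $\zeta$ times a unit, the left side of (5) equals $\nu(\epsilon)$. Letting $j\to\infty$ gives $\epsilon=0$, so $y=\tilde y$.

Thus $O$ has finitely many $F$-vertices, each on $d$ edges, and $O$ is finite. By Lemma 4, $F\cap F'\ne\mathbb C$, a contradiction.

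**Step 5: counting.** Let $W_n=\{\xi\in W:\|\xi\|\le n\}$, with $n$ large. The $\xi_{e,M}$ are linearly independent. By Step 4, they lie in $W_n$ when $M\le r_en-O(1)$. Hence $\dim W_n\ge dn-O(1)$.

Choose one vertex $u_B$ in each block. On $W_n$, the function $m_v$ takes at most $n$ positive values. By (1), $m_{u_B}$ takes at most $n/\lambda_B+O(1)$ positive values. Setting the corresponding Laurent coefficients equal to zero imposes at most $2n+O(1)$ linear conditions, by (3).

An element of $W_n$ satisfying these conditions has no pole at $v$ or at any $u_B$. By (C), its pole orders on $\Gamma_0$ are bounded independently of $n$. It is therefore a combination of the $\xi_{e,M}$ with $M$ bounded. Hence $\dim W_n\le2n+O(1)$, and $d\le2$. ∎

### Real plane curves

Let $C\subset\mathbb C^2$ be a reduced curve, each of whose components contains infinitely many points $(\zeta,\bar\zeta)$. Let $X$ be its compact normalization. The coordinates $z,w$ are nonconstant on each component, and $K=\mathbb C(z)[w]$.

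The map $(z,w)\mapsto(\bar w,\bar z)$ induces an antiholomorphic involution $J$ of each component of $X$, and a conjugation $f\mapsto\overline{f\circ J}$ of $K$. Let $F\subset K$ be a field containing $\mathbb C(z)$, and let $F'$ be its conjugate. These fields define $Y,Y',\pi,\pi',\Gamma$ as above, with $d=\dim_FK=\dim_{F'}K$.

**Corollary 6.** *Let $D$ be the identity or $d/dz$, let $\tau\in K^\times$, and let $d\ge2$. Suppose that for every polynomial $p$ we have $Dp=a_p+\tau b_p$ with $a_p\in F$ and $b_p\in F'$. Then the component in $\Gamma$ of each pole $v\in Y$ of $z$ is finite, and the pairs $(a_p,b_p)$ have unbounded pole order at each of its vertices.*

*If also $F\cap F'=\mathbb C$, then $d=2$ and one of the following holds.*

**(I)** *$X\cong\mathbb P^1$. If $\sigma$ and $\sigma'=J\sigma J$ are the deck involutions of $\pi$ and $\pi'$, then $\gamma=\sigma\sigma'$ has infinite order. Its fixed set is one $\sigma$-orbit, is $J$-invariant, and is the pole set of both $z$ and $w$.*

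**(II)** *$Y\cong\mathbb P^1$, and $\pi$ identifies $X$ with two copies of $Y$, on which $J$ acts by reflections $J_1,J_2$ in circles. The map $\gamma=J_1J_2$ has infinite order and fixes every pole of $z$. Its orbits lie in components of $\Gamma$.*

*Proof.* The normalization of $\mathbb C[C]$ is a finite $\mathbb C[C]$-module inside $\mathbb C(z)[w]$. So there is a nonzero polynomial $\chi(z)$ such that $\chi g$ is a polynomial on $C$ whenever $g\in K$ has poles only where $z$ does.

For $e\in\pi^{-1}(v)$ and all large $n$, Riemann–Roch gives $g\in K$ with a pole of order $n$ at $e$ and no other pole. Then $D(\chi g)$ has pole order $n+\text{const}$ at $e$, and its other poles are bounded by a fixed divisor. So Proposition 5 applies, and it remains only to describe the case $d=2$, $F\cap F'=\mathbb C$.

We use two standard facts. A connected compact surface having an automorphism of infinite order with a periodic point is $\mathbb P^1$. The periodic points of a Möbius map of infinite order are fixed.

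Suppose $X$ is connected. If $\gamma$ had finite order, the finite group $\langle\sigma,\sigma'\rangle$ would have a nonconstant invariant function, which would lie in $F\cap F'$. So $\gamma$ has infinite order. The poles of $z$ are periodic, because their components are finite. Hence $X\cong\mathbb P^1$ and these poles are fixed. Both $\sigma$ and $J$ conjugate $\gamma$ to $\gamma^{-1}$, so they preserve its fixed set. If there are two fixed points, $\sigma$ exchanges them, since otherwise it would commute with $\gamma$. This gives (I).

If $X$ is disconnected, it consists of two copies of $Y$. A point $y$ of the first copy and a point $\tilde y$ of the second have the same image under $\pi'$ exactly when $J_1y=J_2\tilde y$. So $\gamma$-orbits lie in components of $\Gamma$, and $\gamma$-invariant functions lie in $F\cap F'$. The same reasoning gives (II). Each $J_i$ has fixed points, and so is a reflection. ∎

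## 3. The boundary is algebraic

Let $\Omega$ be a smooth domain. We identify boundary functions that agree on a dense open subset of $b\Omega$. Let $K$ be the ring of fractions $p/q$, where $p,q\in\mathcal P$ and $q$ vanishes on no arc.

Let $A^\infty$ be the ring of holomorphic functions on $\Omega$ that are smooth up to the boundary, and let $\mathcal Q$ be its fraction field. An element of $\mathcal Q$ vanishing on a boundary arc is zero. So
$$F=K\cap\mathcal Q$$
is a field containing $\mathbb C(z)$. Let $F'$ be its complex conjugate.

Let $\mathcal E$ be either $\mathcal P$ or $\mathcal R$. Put $df/dz=\bar T\,\partial_sf=f_z+\bar T^2f_w$. The chain rule gives
$$\frac{df}{dz}=Gf+\bar T^2\,\overline{G\bar f},\qquad Nf=-iT\Big(2Gf-\frac{df}{dz}\Big).\tag{6}$$
Since $Nz=-iT$, it follows that
$$N\mathcal E\subset\mathcal R\iff T\in\mathcal R\ \text{ and }\ G\mathcal E\subset\mathcal R.\tag{7}$$
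There are therefore two hypotheses to study. Each yields a decomposition
$$Df=\alpha(f)+\tau\,\overline{\beta(f)}\quad(f\in\mathcal E),\qquad \alpha(f),\beta(f)\in F,\quad\tau\in K^\times.\tag{8}$$

**Case G: $G\mathcal E\subset\mathcal R$.** Take $D=d/dz$, $\tau=\bar T^2$, $\alpha(f)=Gf$ and $\beta(f)=G\bar f$. To see that $\tau\in K^\times$, put $g=G(zw)$. By Hopf's lemma, applied to $|z|^2$ minus its harmonic extension, $w-g$ has no zero on $b\Omega$. Then (6) gives $\tau=-(w-g)/(z-\bar g)$.

**Case P: $P\mathcal E\subset\mathcal R$.** Every smooth $f$ has an orthogonal decomposition $f=Pf+\overline{H_fT}$ with $Pf,H_f\in A^\infty$ [B4]. Choose $f_0\in\mathcal E$ as follows, and put $H_0=H_{f_0}$.

- If $\mathcal E=\mathcal P$, take $f_0=\bar z$. Then $H_0\ne0$, because $\oint\bar z\,dz\neq0$.
- If $\mathcal E=\mathcal R$, take $f_0=1/(z-a)$ with $a\in\Omega$. Then $f_0-Pf_0=2\pi L_a$, so $H_0$ is a nonzero multiple of $S_a$ and has no boundary zeros.

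Take $D=\mathrm{id}$, $\tau=f_0-Pf_0=\overline{H_0T}$, $\alpha(f)=Pf$ and $\beta(f)=H_f/H_0$. The last function lies in $K$ because its conjugate is $(f-Pf)/\tau$.

**Proposition 7.** *Assume Case G or Case P. If $b\Omega$ contains an algebraic arc, or if $\mathcal E=\mathcal R$, then all of $b\Omega$ lies on an algebraic curve.*

*Proof.* Suppose not. Then $K$ embeds in the field $\mathbb C(z,w)$ of rational functions of two independent variables, and (8) holds there.

**Step 1: some $\alpha(p)$ or $\beta(p)$ is not in $\mathbb C(z)$.** Otherwise $Dp=a_p(z)+\tau b_p(w)$ for every polynomial $p$. Polynomials of degree at most $17$ realize arbitrary $1$-jets at any nine distinct points. Choose a $3\times3$ product grid on which $\tau$, and $a_p,b_p$ for a basis of these polynomials, are regular. The values of $Dp$ on the grid fill $\mathbb C^9$. The values of $a_p+\tau b_p$ lie in a subspace of dimension at most $6$, a contradiction.

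**Step 2: an algebraic arc.** On an algebraic arc, $w$ is algebraic over $\mathbb C(z)$. So each $g\in F$ satisfies a nontrivial polynomial equation $\Phi(z,g)=0$ on a subarc. Since $\Phi(z,g)\in\mathcal Q$, the equation holds identically. As $\mathbb C(z)$ is algebraically closed in $\mathbb C(z,w)$, we get $F=\mathbb C(z)$, contrary to Step 1.

From now on $\mathcal E=\mathcal R$.

**Step 3: $F\cap F'$ has transcendence degree at most one.** Each $\alpha(p)$ and $\beta(p)$ now lies in $A^\infty$ after multiplication by a nonzero polynomial in $z$. So Step 1 gives $h\in F\cap A^\infty$ with $h\notin\mathbb C(z)$.

Any $\phi\in F$ satisfies an equation $\sum_jQ_j(z,h)\phi^j=0$, where the polynomials $Q_j$ are coprime in $\mathbb C(z)[h]$. Some polynomial combination of the $Q_j$ is a nonzero polynomial in $z$ alone. Hence the functions $Q_j(z,h)\in A^\infty$ cannot all vanish to infinite order at a point $\zeta\in b\Omega$.

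Divide the equation by $(z-\zeta)^m$, where $m$ is their least order of vanishing. The coefficients then have limits at $\zeta$, not all zero. So the cluster set of $\phi$ at $\zeta$ is finite. It is also connected, and hence is one point. Thus $\phi$ extends to a continuous map $\overline\Omega\to\mathbb P^1$.

By Morera's theorem, every element of $F\cap F'$ therefore extends meromorphically to the Schottky double of $\Omega$. This proves the claim.

In particular $F\ne\mathbb C(z,w)$. By Step 1 and Lüroth's theorem over $\mathbb C(z)$, we have $F=\mathbb C(z,\eta)$, where $\eta$ has degree at least $2$ in $w$. Then $F'=\mathbb C(w,\eta^*)$, where $\eta^*(z,w)=\overline{\eta(\bar w,\bar z)}$.

**Step 4: a finite orbit.** Choose a countable algebraically closed field $k\subset\mathbb C$, stable under conjugation, over which $\eta$ and $\tau$ are defined. Form the graph of Lemma 4 for $k(z,w)$ and its subfields $k(z,\eta)$ and $k(w,\eta^*)$, with $\mathbb K=\mathbb C$.

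Its edges are the points of $\mathbb C^2$ whose coordinates are algebraically independent over $k$. At every edge, $\tau$ is holomorphic and nonzero, and the maps $\Pi=(z,\eta)$ and $\Pi'=(w,\eta^*)$ are locally biholomorphic. Two edges sharing a vertex are therefore related by a local biholomorphism preserving $\Pi$ or $\Pi'$. Call a curve *invariant* if all these maps preserve its germs.

Let $c\in\Omega\setminus k$ and $\ell=\{z=c\}$. For $f=w/(z-c)$, write $Df=a+\tau b$ with $a\in F$ and $b\in F'$. On $\ell$ we have $(z-c)^mDf=\pm w$, where $m=1$ in Case P and $m=2$ in Case G.

If $b$ had no pole along $\ell$, then $(z-c)^ma\in F$ would restrict to $\pm w$ on $\ell$. But the restriction of an element of $F$ is a rational function of $\eta(c,w)$, which has degree at least $2$. So the polar curve $Z_c$ of $b$ contains $\ell$.

Near any edge, $Df$ is holomorphic off $\ell$. So $Z_c$ coincides there with the union of $\ell$ and the polar curve of $a$. The first description of $Z_c$ is preserved by the maps preserving $\Pi'$, and the second by the maps preserving $\Pi$. Thus $Z_c$ is invariant. By symmetry, so is its image $Z_c^*$ under $(z,w)\mapsto(\bar w,\bar z)$.

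Choose an edge $x_0=(c_1,\bar c_2)$ with $c_1,c_2\in\Omega$. The invariant algebraic curve $Z_{c_1}\cup Z_{c_2}^*$ contains two lines crossing at $x_0$. It is therefore singular at every edge of the component of $x_0$, so this component is finite. By Lemma 4, $z$ and $w$ are algebraic over $F\cap F'$. This contradicts Step 3. ∎

## 4. Necessity in Theorems 1 and 2

Assume Case G or Case P, with $b\Omega$ algebraic.

A $C^\infty$ function satisfying a nontrivial polynomial equation on an interval is real analytic [BCR, §8.1]. So $b\Omega$ is real analytic. It has a Schwarz function $S$, holomorphic near $b\Omega$ and equal to $\bar z$ on it.

Let $C$ be the Zariski closure of $\{(\zeta,\bar\zeta):\zeta\in b\Omega\}$. Each boundary curve lies in one component of $C$, and each component contains a boundary curve. Thus $K$ is the ring of meromorphic functions on the normalization $X$, and we are in the setting of Corollary 6. Note that $\bar T^2=dw/dz\in K$.

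An element $p/q$ of $F$ continues meromorphically across $b\Omega$ as $p(z,S)/q(z,S)$. Hence there is a holomorphic embedding $j$ of a neighbourhood of $\overline\Omega$ into $Y$ with $z\circ j=\mathrm{id}$. Similarly, if $\Omega^*$ is the mirror image of $\Omega$, a neighbourhood of $\overline{\Omega^*}$ embeds into $Y'$ by a map $j'$ with $w\circ j'=\mathrm{id}$.

Near $b\Omega$, the map $\zeta\mapsto(\zeta,S(\zeta))$ lifts to a map $\iota$ into $X$. It satisfies $\pi\iota=j$ and $\pi'\iota=j'\circ S$, and $J$ fixes $\iota(b\Omega)$ pointwise.

**The case $d=1$.** Here $w\in K=F$, so $\Omega$ is an area quadrature domain. If $N\mathcal E\subset\mathcal R$, then $T\in K=F$ by (7). In Case P, $T=\bar\tau/H_0\in\mathcal Q$. Since $T$ is real analytic, in both cases it extends meromorphically to a neighbourhood of $\overline\Omega$. So $\Omega$ is then a double quadrature domain.

**Lemma 8.** *If $d\ge2$, then $F\cap F'=\mathbb C$.*

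*Proof.* Put $\Sigma=j(\overline\Omega)\sqcup j'(\overline{\Omega^*})$. At each point of $\Sigma$, the pole orders of the pairs $(\alpha(p),\overline{\beta(p)})$ are bounded independently of $p$. Indeed, poles can come only from zeros of $H_0$ in Case P. These have finite order even on $b\Omega$, where $|H_0|=|\tau|$. By Corollary 6, some component of $\Gamma$ misses $\Sigma$.

Suppose that $\phi\in F\cap F'$ is nonconstant. It is constant on each component of $\Gamma$, so the components have uniformly bounded size. Let $\widehat\Sigma$ be the set of vertices connected to $\Sigma$. Passing from a set of vertices to the set of its neighbours preserves both compactness and openness. So $\widehat\Sigma$ is compact.

If $\zeta$ lies just outside $\overline\Omega$, the edge $\iota(\zeta)$ joins $j(\zeta)$ to $j'(S(\zeta))\in\Sigma$. The symmetric statement holds in $Y'$. Thus $\widehat\Sigma$ contains a neighbourhood of $\Sigma$, and is therefore open. Hence $\widehat\Sigma=Y\sqcup Y'$, a contradiction. ∎

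### Proof of Theorem 1

Let $\mathcal E=\mathcal R$, in Case G or Case P. By Proposition 7, the preceding discussion applies. For $c\in\Omega$, put $f_c=1/(z-c)$. By (8),
$$g_c=Df_c-\alpha(f_c)\in F\cap\tau F'.$$
The function $g_c$ has a pole at $c$ and no other pole in $\Omega$. For $c\ne c'$, the quotient $g_c/g_{c'}$ is thus a nonconstant element of $F\cap F'$. Lemma 8 gives $d=1$. Together with (7), this shows that each operator condition implies the stated quadrature property.

If $\mathcal R=\mathcal S+\mathcal L$, then $P\mathcal R=\mathcal S\subset\mathcal R$. If $S_a\mathcal R=\mathcal S+\mathcal L$, then $\bar z\in(\mathcal S+\mathcal L)/S_a$ extends meromorphically to $\Omega$. The remaining implications are Bell's results quoted in §1, together with (6). ∎

### Necessity in Theorem 2

Let $\mathcal E=\mathcal P$. By Proposition 7, $b\Omega$ is algebraic, and the case $d=1$ has been treated. If $d\ge2$, Lemma 8 and Corollary 6 leave alternatives (I) and (II).

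*Alternative (I).* The fixed set of $J$ is a circle. It contains $\iota(b\Omega)$, so it equals $\iota(b\Omega)$, and it contains no pole of $z$. Hence $\gamma$ has two fixed points, and both $J$ and $\sigma$ exchange them. Choose a coordinate $t$ in which they are $0,\infty$ and
$$\sigma t=1/t,\qquad Jt=\rho^2/\bar t.$$
Since $\sigma\ne\sigma'$, we have $\rho\ne1$.

Now $s=t+1/t$ is a coordinate on $Y$, and $z=\psi(s)$ is a polynomial. The domain $j(\Omega)$ omits $\infty$ and is bounded by the ellipse that is the image of $|t|=\rho$. Since $\psi$ inverts $j$, the domain $\Omega$ has elliptic type.

*Alternative (II).* Each boundary curve is mapped by $j$ onto the fixed circle of $J_1$ or $J_2$, and both involutions occur. Since $j$ is injective, these circles are disjoint. Choose a coordinate $t$ on $Y$ in which they are $|t|=1$ and $|t|=\rho>1$. Then $j(\Omega)$ is the annulus between them, and $\gamma$ is a dilation. So $z=\psi(t)$ has poles only in $\{0,\infty\}$, and $\Omega$ has annular type. This proves necessity in (a).

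Under either hypothesis in (b), there are $\kappa\in K^\times$ and a nonzero $b\in F'$ with
$$\kappa^2\,dz=b\,dw.\tag{9}$$
For $N$, take $\kappa=\bar T$ and $b=1$. For $P$, take $\kappa=\tau$ and $b=\overline{H_0^2}$, noting that $H_0^2=\bar\tau^2\bar T^2\in K\cap\mathcal Q$. By (9), the differentials $dz$ and $b\,dw$ have odd order at the same finite set of points of $X$.

In alternative (I), this set is invariant under $\sigma$ and $\sigma'$, so it lies in $\{0,\infty\}$. But the $\sigma$-invariant differential $dz$ has odd order at the fixed point $t=1$ of $\sigma$. So (I) cannot occur.

In alternative (II), $\pi$ and $\pi'$ are unramified. So the parity of the order of $dz$ is the same at any two points of $Y$ with a common neighbour. The points of odd order thus form a finite $\gamma$-invariant set, which lies in $\{0,\infty\}$. Hence $\psi'=t^\epsilon q^2$, with $q$ a Laurent polynomial and $\epsilon\in\{0,1\}$.

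On $|t|=1$, the tangent vector $it\psi'(t)$ of a Jordan curve has winding number $\pm1$. So $\psi'$ has even winding number, and $\epsilon=0$. ∎

## 5. Sufficiency in Theorem 2

Quadrature domains are covered by Theorem 1. For the other two types, the boundary is parametrized injectively by a Laurent polynomial $z=\Psi(t)$ on one or two circles $|t|=\rho_i$. In the annular case $\Psi=\psi$. In the elliptic case $\Psi(t)=\psi(t+1/t)$, after a complex affine normalization of the ellipse.

We claim that *a smooth function that is rational in $t$ on each circle belongs to $\mathcal R$.*

On one circle, $w=\overline{\Psi(\rho_i^2/\bar t)}$ is also a Laurent polynomial in $t$. The pair $(z,w)$ induces a map $\Theta$ from the $t$-sphere onto the normalization $X_i\cong\mathbb P^1$ of a component of $C$. It sends the circle injectively into, and hence onto, the fixed circle of $J$.

The points where $z$ or $w$ has a pole are exactly $0$ and $\infty$, so $\{0,\infty\}$ is a union of fibres of $\Theta$. If it were a single fibre, its image would be fixed by $J$. This is impossible, since $z$ and $w$ are finite on the fixed circle. So $\Theta=t^n$ in a suitable coordinate, and injectivity on the circle gives $n=1$.

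Two boundary circles cannot give the same component of $C$. Both would map onto its fixed circle, and so would have the same image under $\Psi$. Therefore $K$ is a product of copies of $\mathbb C(t)$, one for each circle. This proves the claim.

Let $p\in\mathcal P$, and let $u$ be the harmonic extension of $p\circ\psi$ to $U$. On an ellipse, $u$ is a polynomial, by the classical theorem on polynomial data. On an annulus, $p\circ\psi$ is a trigonometric polynomial on each circle. So $u$ is a finite combination of $\log|t|$ and the powers $t^n,\bar t^n$ with $n\in\mathbb Z$. In both cases $(Gp)\circ\psi=\partial u/\psi'$ is rational in $t$. Hence $G\mathcal P\subset\mathcal R$.

Now suppose that $\Omega$ has annular type and $\psi'=q^2$. On each circle $T=\pm i(t/\rho_i)\,q/\bar q$, so $T\in\mathcal R$. By (7), $N\mathcal P\subset\mathcal R$.

The map $f\mapsto q\cdot(f\circ\psi)$ is unitary from $L^2(b\Omega)$ to $L^2(bU)$, and carries one Hardy space onto the other. The powers $t^n$ form an orthogonal basis of the Hardy space of $U$, and $q\cdot(p\circ\psi)$ is orthogonal to all but finitely many of them. So $q\cdot((Pp)\circ\psi)$ is a Laurent polynomial, and $P\mathcal P\subset\mathcal R$. ∎

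*Remark.* Neither family contains a quadrature domain. A meromorphic extension of $\bar z$ would force the Laurent polynomials $w$ on the two circles to agree in the annular case. In the elliptic case it would force $w$ to be invariant under $t\mapsto1/t$ as well as $t\mapsto\rho^4/t$. Either way, a nonconstant Laurent polynomial would be invariant under a nontrivial real dilation. So $\mathcal R$ cannot be replaced by $\mathcal P$ as the class of data in Theorem 1.

## 6. Proof of Theorem 3

A rational harmonic function has the form $A(z)+B(\bar z)$ with $A,B$ rational. So for each polynomial $p$ we have
$$p(z,w)=A_p(z)+B_p(w)\tag{10}$$
on $b\Omega$, apart from finitely many points. Taking $p=zw$ shows that $b\Omega$ is algebraic.

Since $b\Omega$ has no isolated points, its Zariski closure $C$ is a curve, each of whose components contains infinitely many boundary points. Thus (10) holds in the ring $K$ of $C$. We use the setting of Corollary 6, now with $F=\mathbb C(z)$, $F'=\mathbb C(w)$, $\tau=1$ and $D=\mathrm{id}$.

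If $d=1$, then $X$ is the $z$-sphere, and $b\Omega$ lies in the circle or line fixed by $J$. So $\Omega$ is a disc.

Let $d\ge2$. We first show that $F\cap F'=\mathbb C$, by a rank count used in [SZ] and credited there to Tikaradze. Suppose $\phi\in F\cap F'$ is nonconstant. Then $F$ and $F'$ have the same dimension $n$ over $\mathbb C(\phi)$, and $K$ has dimension $dn$. By (10), $K=\mathbb C(\phi)[z,w]=F+F'$. Hence $dn\le2n-1$, which is false. So (I) or (II) holds.

In (II) we have $J_1(\infty)=J_2(\infty)$. So $b\Omega$ lies on two lines or on two concentric circles, and meets each in an infinite set. Two lines enclose no bounded domain, so $\Omega$ is a concentric annulus. After a translation, the solution for $|z|^2$ is $c_1+c_2\log|z|$ with $c_2\ne0$. This is not rational, so (II) is excluded.

In (I), $z$ and $w$ have degree two on $X$ and the same pole set. They therefore have the same pole divisor. A generic line then meets $C$ twice, so $C$ is an irreducible conic. Its real locus contains the boundary of a bounded domain, and so is an ellipse with interior $\Omega$. ∎

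## References

[AS] D. Aharonov and H. S. Shapiro, *Domains on which analytic functions satisfy quadrature identities*, J. Analyse Math. 30 (1976), 39–73.

[B1] S. R. Bell, *The Dirichlet and Neumann and Dirichlet-to-Neumann problems in quadrature, double quadrature, and non-quadrature domains*, Anal. Math. Phys. 5 (2015), 113–135. Theorem numbers refer to the 2013 version, arXiv:1311.6767.

[B2] S. R. Bell, *An improved Riemann mapping theorem and complexity in potential theory*, arXiv:1110.0770.

[B3] S. R. Bell, *Real algebraic geometry of real algebraic Jordan curves in the plane and the Bergman kernel*, arXiv:2207.13160.

[B4] S. R. Bell, *The Cauchy Transform, Potential Theory, and Conformal Mapping*, CRC Press, 1992.

[BCR] J. Bochnak, M. Coste and M.-F. Roy, *Real Algebraic Geometry*, Springer, 1998.

[BEKS] S. R. Bell, P. Ebenfelt, D. Khavinson and H. S. Shapiro, *On the classical Dirichlet problem in the plane with rational data*, J. Anal. Math. 100 (2006), 157–190.

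[BGS] S. R. Bell, B. Gustafsson and Z. A. Sylvan, *Szegő coordinates, quadrature domains, and double quadrature domains*, Comput. Methods Funct. Theory 11 (2011); arXiv:1003.2195.

[BH] P. Bonnet and C. Hardouin, *Galoisian structure of large steps walks in the quadrant*, arXiv:2405.03508.

[BKP] M. Buchacher, M. Kauers and G. Pogudin, *Separating variables in bivariate polynomial ideals*, arXiv:2002.01541.

[G1] B. Gustafsson, *Quadrature identities and the Schottky double*, Acta Appl. Math. 1 (1983).

[G2] B. Gustafsson, *Applications of half-order differentials on Riemann surfaces to quadrature identities for arc-length*, J. Analyse Math. 49 (1987).

[HS] L. J. Hansen and H. S. Shapiro, *Functional equations and harmonic extensions*, Complex Variables 24 (1994).

[SZ] F. Shao and W. Zhan, *Proof of the planar Khavinson–Shapiro conjecture*, arXiv:2608.29909.
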